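\documentclass[11pt]{article}

\usepackage[a4paper,margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage{enumitem}
\usepackage{hyperref}
\hypersetup{colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{condition}[theorem]{Condition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\R}{\mathbb R}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\Cov}{\operatorname{Cov}}
\newcommand{\cum}{\operatorname{cum}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\im}{\operatorname{Im}}
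\newcommand{\re}{\operatorname{Re}}
\newcommand{\ii}{\mathrm i}
\newcommand{\dd}{\mathrm d}
\newcommand{\op}{\mathrm{op}}
\newcommand{\HS}{\mathrm{HS}}
\newcommand{\one}{\mathbf 1}
\newcommand{\tp}{{\mathsf T}}
\newcommand{\norm}[1]{\lVert #1\rVert}
\newcommand{\cB}{\mathcal B}
\newcommand{\cD}{\mathcal D}
\newcommand{\cE}{\mathcal E}
\newcommand{\cL}{\mathcal L}
\newcommand{\cM}{\mathcal M}
\newcommand{\cT}{\mathcal T}
\newcommand{\cV}{\mathcal V}
\newcommand{\ba}{\mathbf a}
\newcommand{\bb}{\mathbf b}
\newcommand{\bh}{\mathbf h}
\newcommand{\fe}{\mathfrak e}

\title{Linear Spectral Statistics for Entrywise-Transformed Spiked Wigner
Matrices with Hilbert--Schmidt Signals and Rough Test Functions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove a central limit theorem for linear spectral statistics of
entrywise-transformed spiked Wigner matrices whose signal is any matrix of
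bounded Hilbert--Schmidt norm.  The signal may have arbitrary rank and need
not be delocalized or balanced.  The transformed entries need bounded fourth
central moments and an averaged Lindeberg condition.  The test function needs
$1+\alpha$ derivatives, measured in $L^2$ near the spectral edges and in
$L^1$ elsewhere.  The centering consists of a dilated semicircle law, the
Wigner bias, and a sum over the roots of a quadratic eigenvalue problem built
from the entry means and the row variances.  The same roots locate the
outliers.  For small shifts the centering is explicit, and an unbalanced
signal adds one term of order $\sqrt N$ and two of order one.  For small
shifts and Gaussian noise, the transform need only belong to $L^4$, which is
optimal.  These results contain the theorem of Chan and Lee, which treats
analytic test functions and one delocalized, balanced spike.  We also show
that $\alpha=0$ is impossible in the bulk and, for the explicit centering, at
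the edges.
\end{abstract}

\tableofcontents

\section{Introduction}

\subsection{Model and contribution}

This paper concerns the linear spectral statistics (LSS)
$\Tr\varphi(M_N^f)$ of the real symmetric matrix
\begin{equation}\label{eq:model}
 M_N^f(i,j)=N^{-1/2}f(\zeta_{ij}+s_{ij})\quad(i<j),\qquad
 M_N^f(i,i)=0,\qquad s_{ij}=\sqrt N\,\Theta_{ij}.
\end{equation}
The noise variables $\zeta_{ij}$ are independent with law $\nu$, the transform
$f$ is a Borel function, and the signal $\Theta=\Theta_N$ is a deterministic
real symmetric matrix.  Because the signal is added before $f$ is applied, it
changes both the means and the variances of the entries.

Chan and Lee~\cite{CL} proved a central limit theorem (CLT) for this model
when
\begin{equation}\label{eq:CL-spike}
 \Theta=\sqrt\lambda\,xx^\tp,\qquad \norm x_2=1,\qquad
 \norm x_\infty=o(N^{-1/4}),\qquad \sum_ix_i=O(N^{o(1)}),
\end{equation}
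the test function $\varphi$ is analytic, and $(f,\nu)$ satisfies the
conditions W1--W5 recalled in Section~\ref{sec:model}.  For standard Gaussian
noise $\nu=\gamma$ they verify these conditions for normalized
$f\in L^{4+\epsilon}(\gamma)$.  Among the problems raised in
\cite[Section~5]{CL} are an averaged form of W5, unbalanced spikes, less
delocalized spikes, finite rank, and nonanalytic test functions.

We treat these five problems with one theorem.  The contributions are:
\begin{enumerate}[label=(\roman*),leftmargin=2.5em]
\item a CLT in which \eqref{eq:CL-spike} is replaced by
$\norm\Theta_\HS=O(1)$ and W5 by an averaged Lindeberg condition (shifts that
are not small must obey the moment bound \eqref{eq:large-shifts});
\item a class of test functions containing $H^{1+\alpha}_{\rm loc}$ for every
$\alpha>0$, as well as every cusp $|t-a|^\beta$ with $\beta>0$ and
$a\ne\pm2$;
\item one centering formula for subcritical, critical and supercritical
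signals, with an explicit expansion when the shifts are small; and
\item for small shifts and Gaussian noise, the optimal moment condition
$f\in L^4(\gamma)$.
\end{enumerate}

\subsection{Main result in informal form}

Let $\sigma_N^2$ be the average row sum of the variance matrix of $M_N^f$.
Let $A$ be the mean of $M_N^f/\sigma_N$, and let $I+R$ be the diagonal matrix
of the row sums of its variances.  We call the roots
$\theta_1,\ldots,\theta_{2N}$ of
\begin{equation}\label{eq:pencil}
 \det(\theta^2I-\theta A-R)=0
\end{equation}
the \emph{effective spikes}.  With $\rho$ the semicircle density, the main
theorem says that
\[
 \Tr\varphi(M_N^f)-N\int\varphi(\sigma_Nt)\rho(t)\,\dd t
 -\sum_{a=1}^{2N}\Phi_\varphi(\theta_a)
\]
has a Gaussian limit which does not depend on the signal.  Here
$\Phi_\varphi(\theta)$ is an explicit function: it is the response of a Wigner
matrix to one additive spike of strength $\theta$ with its diagonal removed.
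Each root with $|\theta_a|>1$ is real and accounts for an eigenvalue near
$\theta_a+\theta_a^{-1}$.  See Theorem~\ref{thm:main} and
Corollary~\ref{cor:outliers} for the precise statements.

\subsection{Related works}

\paragraph*{Position of the present result.}
The closest work is \cite{CL}, from which we take the model and the
description of $f$ by shifted profiles.  Its proof compares the matrix with a
bounded array having the same four moments and then applies the theorem of
Li--Xu~\cite{LX}.  We work with the original array and import neither a CLT
nor a local law.  Remark~\ref{rem:CL} recovers the bulk and full-trace
theorems of \cite{CL}.

\paragraph*{Low-regularity LSS.}
For centered Wigner matrices with a fourth-moment Lindeberg condition,
Lytova--Pastur~\cite{LP} proved the CLT for test functions with about five
derivatives, and Shcherbina~\cite{Sh} for $H^{3/2+\alpha}$.
Sosoe--Wong~\cite{SW} reached $H^{1+\alpha}$ for entries with subexponential
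tails, and lower regularity under moment matching.  Landon--Sosoe~\cite{LS}
reached $H^{1/2+\alpha}$ in the bulk for smooth entry laws.  Our class is
strictly larger than $H^{1+\alpha}$ and needs only four moments.  In the bulk
it is smaller than the class of \cite{LS}, but the entries may be discrete.
Extending a CLT from a dense class by means of a resolvent bound is the
strategy of \cite{Sh,SW}.

\paragraph*{Local laws with four moments.}
G\"otze--Naumov--Tikhomirov~\cite{GNT} proved the local semicircle law for
centered entries with equal variances and bounded fourth moments.  We need
only a first-moment estimate, but we need it in the presence of a mean of
arbitrary rank and of rows whose total variance is not close to one.  Our
proof uses the second-moment case of fluctuation averaging and the
monotonicity of $y|G_{ii}(E+\ii y)|$.  Both devices come from the literature
on local laws; see \cite{EYY,CMS,BGK}.

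\paragraph*{Deformations and variance profiles.}
The Chebyshev series for the response to one spike appears in
Baik--Lee~\cite{BL} and Chung--Lee~\cite{ChL}.  Jung--Chung--Lee~\cite{JCL}
treat fixed rank and score-type transforms.  LSS for deformed Wigner matrices
are studied in \cite{JL,DF}, and for centered matrices with a variance profile
in \cite{LX,LLS}.  The latter papers allow profiles much farther from constant
than ours, under stronger assumptions on the moments and on $\varphi$.  The
determinant \eqref{eq:pencil} has the shape of the Ihara--Bass formula; compare
\cite{BBK}.  When $A=0$ it gives outliers $\pm v/\sqrt{v-1}$ for a row of total
variance $v>2$.  These are the locations found for sparse matrices in
\cite{ADK,TY}.

\paragraph*{Entrywise nonlinear spiked models.}
Guionnet--Ko--Krzakala--Mergny--Zdeborov\'a~\cite{GKKMZ} reduce nonlinear
spiked models to effective additive ones at the level of the leading
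eigenvalues.  At the precision of an LSS the variance profile must be kept as
well, and it enters through $\sigma_N$ and $R$.

\subsection{Organization of the paper}

Section~\ref{sec:model} states the assumptions and Section~\ref{sec:results}
the results.  Section~\ref{sec:architecture} outlines the proof, and
Section~\ref{sec:discussion} lists what remains open.
Appendix~\ref{app:det} contains the deterministic estimates and
Appendix~\ref{app:local} the local law.  Appendix~\ref{app:clt} proves the
main theorem.  Appendix~\ref{app:profile} derives its consequences for
\eqref{eq:model} and proves the sharpness statements.

\section{Model and Assumptions}\label{sec:model}

\subsection{Admissible arrays and shifted profiles}

We state the theorem for a general array.  Let $X_{ij}=X_{ji}$, $i<j$, be
independent real variables whose laws may depend on $N$, and put
\[
 M_N(i,j)=N^{-1/2}X_{ij},\qquad M_N(i,i)=0,\qquad
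 Y_{ij}=X_{ij}-\E X_{ij},\qquad v_{ij}=\E Y_{ij}^2 .
\]
Throughout the paper $N$ is sufficiently large.

\begin{condition}[Array admissibility]\label{cond:array}
There are constants $K$ and $\kappa$ such that the following hold.
\begin{enumerate}[label=(A\arabic*)]
\item \textbf{Means and variances.}
$\sum_{i\ne j}\bigl[(\E X_{ij})^2+(v_{ij}-1)^2\bigr]\le KN$.
\item \textbf{Fourth moments.}
$\max_{i\ne j}\E Y_{ij}^4\le K$ and
$N^{-2}\sum_{i\ne j}\E Y_{ij}^4\to3+\kappa$.
\item \textbf{Averaged Lindeberg condition.}  For every $\epsilon>0$,
\[
 N^{-2}\sum_{i\ne j}
 \E\bigl[Y_{ij}^4\one_{\{|Y_{ij}|>\epsilon\sqrt N\}}\bigr]\longrightarrow0 .
\]
\end{enumerate}
\end{condition}

For the model \eqref{eq:model}, let $\zeta\sim\nu$ and write
$m_f(s)=\E f(\zeta+s)$, $Y_s=f(\zeta+s)-m_f(s)$ and $v(s)=\E Y_s^2$.  The
hypotheses of \cite{CL} can be written as follows, with $s\to0$ in W2--W4.

\begin{condition}[Shifted profiles, after \cite{CL}]\label{cond:W}
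\leavevmode
\begin{enumerate}[label=(W\arabic*)]
\item $\E f(\zeta)=0$, $\E f(\zeta)^2=1$ and $\E f(\zeta)^4<\infty$.
\item $m_f(s)=a_1s+o(s)$.
\item $v(s)=1+b_1s+\beta_2s^2+o(s^2)$.
\item $\E Y_s^4\to\E f(\zeta)^4$.
\item $\lim_{T\to\infty}\lim_{\delta\downarrow0}\sup_{|s|\le\delta}
\E[Y_s^4\one_{\{|Y_s|>T\}}]=0$.
\end{enumerate}
\end{condition}

These conditions say nothing about shifts that are not small.  For those we
require
\begin{equation}\label{eq:large-shifts}
 |m_f(s_{ij})|\le C(1+|s_{ij}|),\qquad \E Y_{s_{ij}}^4\le C\qquad(i<j).
\end{equation}

\begin{lemma}[Transformed arrays are admissible]\label{lem:admissible}
Assume W1--W4, either W5 or (A3), the bound \eqref{eq:large-shifts}, and
$\norm\Theta_\HS=O(1)$.  Then $M_N^f$ satisfies Condition~\ref{cond:array}
with $\kappa=\E f(\zeta)^4-3$.

The bound \eqref{eq:large-shifts} follows from W1--W4 if
$\max_{i<j}|s_{ij}|\to0$.  It holds for every $\Theta$ if $\E\zeta^4<\infty$
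and $f$ is the sum of a Lipschitz function and a bounded function.
\end{lemma}

For instance, with Gaussian noise and a normalized sign, quantizer, clipping
or ReLU transform, the lemma covers $\Theta=\sqrt\lambda\,xx^\tp$ for every
sequence of unit vectors $x$.  The averaged form of W5 proposed in
\cite[Section~5.1]{CL} implies (A3).

\subsection{Deterministic parameters}

For an admissible array define
\begin{equation}\label{eq:parameters}
 \sigma_N^2=\frac1{N^2}\sum_{i\ne j}v_{ij},\qquad
 A=\frac{\E M_N}{\sigma_N},\qquad
 r_i=\frac1{N\sigma_N^2}\sum_{j\ne i}v_{ij}-1,\qquad R=\diag(r_i).
\end{equation}
Let $\theta_1,\ldots,\theta_{2N}$ be the roots of \eqref{eq:pencil}, counted
with multiplicity.  Lemma~\ref{lem:roots} shows that they are bounded and that
the nonreal ones lie in the closed unit disk.  We do not assume that they
converge, or that they stay away from the critical values $\pm1$.

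\section{Test Functions and Main Results}\label{sec:results}

\subsection{Semicircle conventions and admissible test functions}

Let $\rho(t)=(2\pi)^{-1}\sqrt{(4-t^2)_+}$, and write
$\rho(\varphi)=\int\varphi(t)\rho(t)\,\dd t$.  Its Stieltjes transform
$m=m(z)=\int(t-z)^{-1}\rho(t)\,\dd t$ satisfies $m^2+zm+1=0$, $|m|<1$ and
$m'=m^2/(1-m^2)$.  The Chebyshev coefficients of $\varphi$ are
\[
 \tau_k(\varphi)=\frac1\pi\int_0^\pi\varphi(2\cos\vartheta)
 \cos(k\vartheta)\,\dd\vartheta,\qquad k\ge0 .
\]
The Wigner bias and covariance are
\begin{align}
 \cB_\kappa(\varphi)&=\sum_{k\ge2}\tau_{2k}(\varphi)+\kappa\tau_4(\varphi),
 \label{eq:bias}\\
 \cV_\kappa(\varphi,\psi)&=2\sum_{k\ge2}k\,\tau_k(\varphi)\tau_k(\psi)
 +2\kappa\,\tau_2(\varphi)\tau_2(\psi).\label{eq:cov}
\end{align}
With $\tau_k=\tau_k(\varphi)$, the response to one spike is
\begin{equation}\label{eq:Phi}
 \Phi_\varphi(\theta)=
 \begin{cases}
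 \sum_{k\ge2}\tau_k\theta^k,&\theta\in\mathbb C,\ |\theta|\le1,\\[1mm]
 \varphi(\theta+\theta^{-1})-\tau_0-\tau_1\cdot(\theta+\theta^{-1})
 -\sum_{k\ge2}\tau_k\theta^{-k},&\theta\in\R,\ |\theta|>1 .
 \end{cases}
\end{equation}
The total response is
$\cD_N(\varphi)=\sum_{a=1}^{2N}\Phi_\varphi(\theta_a)$.  It is real for real
$\varphi$, since nonreal roots occur in conjugate pairs.

\begin{definition}[Admissible test functions]\label{def:T}
The class $\cT$ consists of the continuous functions $\varphi:\R\to\R$ which,
for some $\alpha\in(0,1)$, belong to $W^{1+\alpha,1}_{\rm loc}(\R)$ and belong
to $H^{1+\alpha}$ on a neighborhood of $\{-2,2\}$.
\end{definition}

The class $\cT$ is a vector space, it is stable under multiplication by smooth
functions, and it imposes no growth condition.  We use two standard
consequences of the definition.  First, on a neighborhood $\mathcal N$ of
$\{-2,2\}$ we have $\varphi'\in L^p(\mathcal N)$ for some $p>2$.  Second, for
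every $L$,
\begin{equation}\label{eq:modulus}
 \norm{\varphi'(\cdot+y)-\varphi'}_{L^1[-L,L]}
 +\norm{\varphi'(\cdot+y)-\varphi'}_{L^2(\mathcal N)}=O(y^\alpha)
 \qquad(y\downarrow0).
\end{equation}
By Lemma~\ref{lem:representation}, the series in
\eqref{eq:bias}--\eqref{eq:Phi} converge absolutely on $\cT$.

\subsection{Main theorem and outliers}

\begin{theorem}[LSS for admissible arrays]\label{thm:main}
Assume Condition~\ref{cond:array}, and put
\begin{equation}\label{eq:L}
 \cL_N(\varphi)=\Tr\varphi(M_N)-N\int\varphi(\sigma_Nt)\rho(t)\,\dd t
 -\cB_\kappa(\varphi)-\cD_N(\varphi).
\end{equation}
For $\varphi_1,\ldots,\varphi_n\in\cT$, the vector
$(\cL_N(\varphi_l))_{l=1}^n$ converges in distribution to a centered Gaussian
vector with covariances $\cV_\kappa(\varphi_l,\varphi_{l'})$.  In particular,
this holds for $M_N^f$ under the hypotheses of Lemma~\ref{lem:admissible}.
\end{theorem}

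\begin{corollary}[Outliers]\label{cor:outliers}
Assume Condition~\ref{cond:array}.  If $\varphi\in\cT$ vanishes on a
neighborhood of $[-2,2]$, then
\[
 \Tr\varphi(M_N)-\sum_{a:\,|\theta_a|>1}\varphi(\theta_a+\theta_a^{-1})
 \longrightarrow0\quad\text{in probability}.
\]
\end{corollary}

\begin{proof}
All $\tau_k(\varphi)$ vanish and $\sigma_N\to1$.  Hence the displayed quantity
is $\cL_N(\varphi)$, and its limiting variance is zero.
\end{proof}

\subsection{Explicit centering for small shifts}

The imbalance of the signal is measured by the bounded quantities
\[
 \mu_1=N^{-1}\one^\tp\Theta\one,\qquad \mu_2=N^{-1}\one^\tp\Theta^2\one .
\]

\begin{theorem}[Small shifts, arbitrary rank and imbalance]\label{thm:explicit}
Assume W1--W4 and either W5 or (A3).  Suppose that $\norm\Theta_\HS=O(1)$ and
$\max_{i,j}|s_{ij}|\to0$.  Put $\kappa=\E f(\zeta)^4-3$ and
\begin{align}
 C_N(\varphi)={}&N\rho(\varphi)+\sqrt N\,b_1\mu_1\tau_2(\varphi)
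 +\cB_\kappa(\varphi)+\bigl(\beta_2\norm\Theta_\HS^2-1\bigr)\tau_2(\varphi)
 +\Tr\Phi_\varphi(a_1\Theta)\notag\\
 &+\tfrac12b_1^2\mu_1^2\,\tau_3(\varphi')
 +2b_1^2(\mu_2-\mu_1^2)\,\tau_4(\varphi).\label{eq:explicit}
\end{align}
Then $\Tr\varphi(M_N^f)-C_N(\varphi)$, $\varphi\in\cT$, converges in
finite-dimensional distributions to the centered Gaussian field with
covariance $\cV_\kappa$.
\end{theorem}

\begin{remark}[The balanced rank-one case]\label{rem:CL}
If $\Theta=\sqrt\lambda\,xx^\tp$, then
$\mu_1=\sqrt\lambda(\sum_ix_i)^2/N$ and $\mu_2=\sqrt\lambda\,\mu_1$.  When
$\sum_ix_i=o(N^{1/4})$, formula \eqref{eq:explicit} becomes
\[
 N\rho(\varphi)+\bigl(\cB_\kappa(\varphi)-\tau_2(\varphi)\bigr)
 +\Phi_\varphi(\sqrt\lambda\,a_1)+\lambda\beta_2\tau_2(\varphi)+o(1).
\]
By the kernels in Lemma~\ref{lem:kernels}, the three corrections are,
respectively, the homogeneous bias of \cite{CL}, the sum of its rank-one,
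zero-diagonal and outlier terms, and its quadratic variance term.  By
Corollary~\ref{cor:outliers}, the bulk statistic of \cite{CL} equals
$\Tr(\chi\varphi)(M_N^f)$ with probability $1-o(1)$, for a smooth cutoff
$\chi$.  So both the bulk and the full-trace theorems of \cite{CL} follow.  If
$\lambda b_1\tau_2(\varphi)\ne0$, the condition $\sum_ix_i=o(N^{1/4})$ is also
necessary for their centering.
\end{remark}

\begin{remark}[Sparse spikes]
Let $x$ have $k\sim c\sqrt N$ nonzero coordinates, all equal to $k^{-1/2}$, so
that $\norm x_\infty$ is of order $N^{-1/4}$.  Assume the hypotheses of
Lemma~\ref{lem:admissible}, with $m_f$ continuous.  Then $\norm R_\HS\to0$ and
$\norm{A-\theta xx^\tp}_\HS\to0$, where $\theta=c\,m_f(\sqrt\lambda/c)$.
Lemma~\ref{lem:expansion} gives $\cD_N(\varphi)\to\Phi_\varphi(\theta)$.  Thus
the linearized strength $\sqrt\lambda\,a_1$ is in general wrong at this
sparsity.  For the sign transform and $c\le1$ there is no outlier, whatever
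the value of $\lambda$.
\end{remark}

\begin{remark}[Growing signal strength]
If W1--W5 hold and $|m_f(s)|+|v(s)-1|=O(s^2)$, then
Condition~\ref{cond:array} follows from $\max|s_{ij}|\to0$ and
$\sum s_{ij}^4=O(N)$.  For $\norm x_\infty=O(N^{-1/2})$,
Theorem~\ref{thm:main} therefore allows $\sqrt\lambda$ of order $N^{1/4}$.
This is the critical scale found in \cite{GKKMZ} when the second information
coefficient is the first nonzero one.
\end{remark}

\subsection{Gaussian-noise LSS corollary}

An example in \cite{CL} shows that for $f\in L^4(\gamma)$ the fourth moment of
$f(\xi+s)$, $\xi\sim\gamma$, can be infinite for all $s\ne0$.  Convergence in
distribution holds nevertheless.

\begin{corollary}[Gaussian noise under the optimal moment condition]
\label{cor:gaussian}
Let $\nu=\gamma$, and let $f\in L^4(\gamma)$ satisfy $\E f(\xi)=0$ and
$\E f(\xi)^2=1$.  Suppose that $\norm\Theta_\HS=O(1)$ and
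$\max_{i,j}|s_{ij}|\to0$.  Then the conclusion of Theorem~\ref{thm:explicit}
holds with
\[
 a_1=\E[\xi f(\xi)],\qquad b_1=\E[\xi f(\xi)^2],\qquad
 \beta_2=\tfrac12\E[(\xi^2-1)f(\xi)^2]-a_1^2 .
\]
\end{corollary}

\subsection{Sharpness and low-degree checks}

\begin{proposition}[Sharpness]\label{prop:sharp}
\leavevmode
\begin{enumerate}[label=(\roman*)]
\item For every admissible array there is a continuous
$\varphi\in W^{1,1}(\R)$, supported in $[-\frac32,\frac32]$, such that
$\Tr\varphi(M_N)$ is not tight under any deterministic centering.
\item In Theorem~\ref{thm:explicit}, suppose that $b_1\mu_1$ has a nonzero
limit.  Then there is $\varphi\in H^1(\R)$ such that
$\Tr\varphi(M_N^f)-N\rho(\varphi)-\sqrt N\,b_1\mu_1\tau_2(\varphi)$ is not
tight.
\item If $\Theta=0$ and $f\notin L^4(\nu)$, then $\Tr(M_N^f)^2$ is not tight
under any deterministic centering.
\end{enumerate}
\end{proposition}

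For $\varphi=1$ and $\varphi=t$ we have $\cL_N(\varphi)=0$ identically.  For
$\varphi=t^2$ the centering in \eqref{eq:L} is $N\sigma_N^2+\Tr A^2$, while
$\E\Tr M_N^2=\sigma_N^2(N+\Tr A^2)$.  For $\varphi=t^4$ we have $\tau_2=4$ and
$\tau_4=1$, and the centering is
\[
 2N\sigma_N^4+1+\kappa+4\Tr A^2+\Tr A^4+4\Tr A^2R+2\Tr R^2 .
\]
Counting closed walks of length four gives the same value for $\E\Tr M_N^4$,
up to $o(1)$.  The term $\Tr A^2R$ shows that the responses to the mean and to
the variance profile do not simply add.

\section{Proof Architecture}\label{sec:architecture}

Let $G(z)$ be the resolvent of $M_N/\sigma_N$.  The first step is the bound
\[
 \E|\Tr G(z)-Nm(z)|\le
 \frac{C\log^2(e/\eta)}{\eta\,|z^2-4|^{1/2}},\qquad \eta=\im z\in(0,1],
\]
which has no factor growing with $N$ and no lower restriction on $\eta$.
Under our hypotheses some entries $G_{ii}$ need not be close to $m$.  We
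therefore bound only the sum, over all rows, of the errors in the Schur
complement formula.  A large value of $|G_{ii}|$ persists on an interval of
larger imaginary parts, so the contribution of the exceptional rows is
controlled by counting them at each height.  The argument is deterministic once
a single random variable, of expectation $O(\log(e/\eta))$, is given.

The second step is at fixed $z$.  We show that $G$ is approximated by
$(A-z-m(I+R))^{-1}$ against every deterministic observable.  The cumulant
expansion and characteristic-function method of \cite{KKP,LP} then give the
mean and the covariance together.  The signal enters through the logarithmic
derivative of $\det(I+mA-m^2R)$, which is the origin of \eqref{eq:pencil}.

Finally, a Helffer--Sj\"ostrand formula writes $\varphi$ as an integral of
resolvents.  By the first step, the part of this integral near the real axis
is small uniformly in $N$.  The second step applies to the rest.  For the
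Gaussian corollary we condition on the few entries at which the likelihood
ratio of the shift may be large.  They then become part of the mean $A$, on
which Theorem~\ref{thm:main} imposes no structure.

\section{Discussion and Further Directions}\label{sec:discussion}

\paragraph*{Regularity.}
Proposition~\ref{prop:sharp}(i) settles the bulk threshold in the scale
$W^{s,1}$.  In the scale $H^s$ the expected threshold is $1/2$, and our method
does not reach it.  Part (ii) concerns the expanded centering only.  We do not
know whether the edge condition in Definition~\ref{def:T} is needed for the
centering \eqref{eq:L}.

\paragraph*{Larger signals and heavier tails.}
We do not treat arrays whose fourth central moments are unbounded beyond the
situation of Corollary~\ref{cor:gaussian}.  They arise, for example, from a
polynomial transform and a very sparse spike.  Entries with a tail index
between two and four have a different fluctuation scale~\cite{BGM}.
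Fluctuations of individual eigenvalues at the edge are also outside the scope
of this paper.

\appendix

\section{Deterministic Estimates}\label{app:det}

\subsection{Normalization}

In Appendices~\ref{app:det}--\ref{app:clt} we assume
Condition~\ref{cond:array}.  Constants $C$ do not depend on $N$.  Write
\[
 M=\sigma_N^{-1}M_N=A+H,\qquad S_{ij}=\E H_{ij}^2,\qquad
 \Delta=S-N^{-1}\one\one^\tp .
\]
The matrices $A$, $H$ and $S$ have zero diagonal.  By (A1) and
Cauchy--Schwarz, $\sigma_N^2=1+O(N^{-1/2})$.  Hence (A1) and (A2) give
\begin{equation}\label{eq:norm}
 \E H_{ij}^4\le CN^{-2},\qquad S_{ij}\le CN^{-1},\qquad
 \norm A_\HS\le C,\qquad \norm\Delta_\HS\le CN^{-1/2}.
\end{equation}
The vector $r=(r_i)$ satisfies
\begin{equation}\label{eq:r}
 r=\Delta\one,\qquad \norm r_2\le C,\qquad \sum_ir_i=0,\qquad r_i\ge-1 .
\end{equation}

\subsection{Resolvent kernels and effective spikes}

For nonreal $z$ put $\varphi_z(t)=(t-z)^{-1}$, $u=-m(z)$, $u'=-m'(z)$ and
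\[
 d(z)=|m-m^{-1}|=|z^2-4|^{1/2}.
\]
We extend $\tau_k$, $\cB_\kappa$, $\Phi$, $\cD_N$ and $\cL_N$ linearly, and
$\cV_\kappa$ bilinearly, to complex test functions.  Define
\[
 \norm\varphi_*=\sup_\R|\varphi|+\sum_{k\ge0}|\tau_k(\varphi)|
 +\Bigl(\sum_{k\ge1}k|\tau_k(\varphi)|^2\Bigr)^{1/2}.
\]
Both $\cB_\kappa$ and $\cV_\kappa$ are continuous in this norm.

\begin{lemma}[Resolvent kernels]\label{lem:kernels}
We have $\tau_k(\varphi_z)=u'u^{k-1}$ and
$\norm{\varphi_z}_*\le4/|\im z|$.  Moreover, for every $\theta$ allowed in
\eqref{eq:Phi},
\begin{equation}\label{eq:kernels}
 \cB_\kappa(\varphi_z)=m'm^3\Bigl(\frac1{1-m^2}+\kappa\Bigr),\qquad
 \Phi_{\varphi_z}(\theta)=\frac{\theta^2uu'}{1-\theta u}
 =-\frac{\theta m'}{1+\theta m}+\theta m' .
\end{equation}
\end{lemma}

\begin{proof}
Since $z=u+u^{-1}$ and $u'/u=-u/(1-u^2)$, the Poisson kernel identity gives
\begin{equation}\label{eq:Poisson}
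 \varphi_z(\theta+\theta^{-1})
 =\frac{u'}u\Bigl(1+\sum_{k\ge1}u^k(\theta^k+\theta^{-k})\Bigr),
 \qquad|\theta|=1 .
\end{equation}
This proves the formulas for $\tau_k$ and $\cB_\kappa$, and the formula for
$\Phi$ when $|\theta|\le1$.  After the geometric series are summed,
\eqref{eq:Poisson} is an identity between rational functions of $\theta$.  For
real $|\theta|>1$ this identity is the remaining case of \eqref{eq:kernels}.

Let $\im z>0$.  Then $\im z=(1-|m|^2)\im(-m^{-1})\le(1-|m|^2)d(z)$, and
$|\tau_k(\varphi_z)|=|m|^k/d(z)$.  So the three terms of $\norm{\varphi_z}_*$
are at most $1/\im z$, $2/\im z$ and $1/\im z$.  The case $\im z<0$ follows by
conjugation.
\end{proof}

Define the deterministic matrix
\[
 \cM=\bigl(A-z-m(I+R)\bigr)^{-1}=m\,(I+mA-m^2R)^{-1}.
\]
Since $I+R\ge0$ and $\im m$ has the sign of $\im z$, the inverse exists, and
\begin{equation}\label{eq:cM}
 \norm\cM_\op\le|\im z|^{-1},\qquad \cM-mI=-m(A-mR)\cM,\qquad
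 \norm{\cM-mI}_\HS\le C|\im z|^{-1}.
\end{equation}

\begin{lemma}[Effective spikes]\label{lem:roots}
The nonreal roots of \eqref{eq:pencil} lie in the closed unit disk, and
$\sum_a|\theta_a|^4\le C$.  Moreover $|\cD_N(\varphi)|\le C\norm\varphi_*$,
and
\begin{equation}\label{eq:D-resolvent}
 \cD_N(\varphi_z)=-\partial_z\log\det(I+mA-m^2R)
 =\frac{\Tr(\cM-mI)+m^2\Tr R\cM}{1-m^2}.
\end{equation}
\end{lemma}

\begin{proof}
If $w$ is a unit null vector of $\theta^2I-\theta A-R$, then $\theta$ solves
the real quadratic equation $\theta^2-(w^*Aw)\theta-w^*Rw=0$.  For nonreal
$\theta$ this gives $|\theta|^2=-w^*Rw\le1$.

Let $Q$ be a complex diagonal matrix with $Q^2=R$.  The $\theta_a$ are the
eigenvalues of
\[
 \mathcal C=\begin{pmatrix}A&Q\\Q&0\end{pmatrix},\qquad\text{and}\qquad
 \mathcal C^2=\begin{pmatrix}A^2+R&AQ\\QA&R\end{pmatrix}.
\]
Schur's inequality gives
$\sum_a|\theta_a|^4\le\norm{\mathcal C^2}_\HS^2\le C$.  Since
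$\Tr A=\Tr R=\Tr AR=0$, we have $\sum_a\theta_a=0$,
$\sum_a\theta_a^2=\Tr A^2$ and $\sum_a\theta_a^3=\Tr A^3$.  The last two sums
are bounded.  By \eqref{eq:Phi},
$|\Phi_\varphi(\theta)-\tau_2\theta^2-\tau_3\theta^3|
\le C|\theta|^4\norm\varphi_*$, and the bound on $\cD_N$ follows.

The first equality in \eqref{eq:D-resolvent} follows from \eqref{eq:kernels},
$\sum_a\theta_a=0$ and $\prod_a(1+\theta_am)=\det(I+mA-m^2R)$.  By Jacobi's
formula and \eqref{eq:cM}, both sides of the second equal
$-m(1-m^2)^{-1}\Tr[(A-2mR)\cM]$.
\end{proof}

\subsection{Representation of a test function}

We use the almost analytic extension employed by He--Knowles~\cite{HK}.

\begin{lemma}[Resolvent representation]\label{lem:representation}
Let $\varphi\in\cT$ have compact support.  There are $L<\infty$ and a function
$\omega$ on $\{z=E+\ii y:|E|\le L,\ 0<y\le\frac12\}$ such that
\begin{equation}\label{eq:HS}
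 \varphi(t)=\re\int\omega(z)\varphi_z(t)\,\dd^2z\qquad(t\in\R)
\end{equation}
and, uniformly for $\sigma$ near $1$,
\begin{equation}\label{eq:omega}
 \int|\omega(E+\ii y)|\Bigl(1+|(E+\ii y)^2-4\sigma^2|^{-1/2}\Bigr)\dd E
 \le Cy^{\alpha/2}.
\end{equation}
In particular, $\norm\varphi_*\le4\int|\omega(z)|y^{-1}\dd^2z<\infty$.
\end{lemma}

\begin{proof}
Let $\chi$ be smooth, equal to $1$ on $[0,\frac14]$ and to $0$ on
$[\frac12,\infty)$.  For $y\ge0$ put
$\widetilde\varphi(E+\ii y)=\chi(y)[\varphi(E)+\ii\varphi(E+y)-\ii\varphi(E)]$
and $\omega=\frac2\pi\bar\partial\widetilde\varphi$.  Then
\[
 \pi\omega=(\ii-1)\chi(y)\bigl[\varphi'(E+y)-\varphi'(E)\bigr]
 +\ii\chi'(y)\bigl[\varphi(E)+\ii\varphi(E+y)-\ii\varphi(E)\bigr].
\]
Only small $y$ need be considered in \eqref{eq:omega}.  Outside $\mathcal N$
the weight is bounded, and we use the $L^1$ bound in \eqref{eq:modulus}.  On
$\mathcal N$ its squared $L^2$ norm is $O(\log(e/y))$, and we use the $L^2$
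bound and Cauchy--Schwarz.  This proves \eqref{eq:omega}.

For smooth $\varphi$, extend $\widetilde\varphi$ to the lower half-plane by
conjugation.  The extension is Lipschitz with compact support, and
\eqref{eq:HS} is the Cauchy--Pompeiu formula.  In general, mollify $\varphi$.
This mollifies $\omega$ in the variable $E$, so the functions $\omega$
converge in $L^1(y^{-1}\dd^2z)$ by \eqref{eq:omega}.  Since
$|\varphi_z|\le1/y$, the identity passes to the limit.
\end{proof}

\section{A First-Moment Local Law}\label{app:local}

Put $G=(M-z)^{-1}$, $m_N=N^{-1}\Tr G$ and $\Xi(z)=\Tr G-Nm$.

\begin{theorem}[Local law at all scales]\label{thm:local}
For every $L$ there is $C=C(K,L)$ such that, for $|E|\le L$ and $0<\eta\le1$,
\[
 \E|\Xi(E+\ii\eta)|\le\frac{C\log^2(e/\eta)}{\eta\,d(E+\ii\eta)} .
\]
\end{theorem}

\subsection{Schur complements and fluctuation averaging}

Let $y=\im z>0$.  Denote the $i$th columns of $A$, $H$ and $M$ by $\ba_i$,
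$\bh_i$ and $\bb_i$, and let $\E_i$ be the expectation over $\bh_i$.  Let
$G^{(i)}$ be the resolvent of $M$ with row and column $i$ removed, extended by
zeros to an $N\times N$ matrix.  Define $G^{(ij)}$ in the same way.  We use
the standard identities
\begin{equation}\label{eq:identities}
 -\frac1{G_{ii}}=z+\bb_i^\tp G^{(i)}\bb_i,\qquad
 Ge_i=G_{ii}(e_i-G^{(i)}\bb_i),\qquad
 G-G^{(i)}=\frac{Ge_ie_i^\tp G}{G_{ii}},
\end{equation}
and Ward's identity $\norm{Ge_i}_2^2=\im G_{ii}/y$.  They show that
\begin{equation}\label{eq:minor}
 G-G^{(i)}\ \text{and}\ G^{(i)}-G^{(ij)}\ \text{have trace norm at most }1/y.
\end{equation}
Put $g=(G_{jj})_{j=1}^N$ and $Z_i=(1-\E_i)\bb_i^\tp G^{(i)}\bb_i$.  Then
\begin{equation}\label{eq:Schur}
 -\frac1{G_{ii}}=z+m_N+\varepsilon_i,\qquad
 \varepsilon_i=Z_i+(\Delta g)_i+\Upsilon_i,
\end{equation}
where $\Upsilon_i=\ba_i^\tp G^{(i)}\ba_i+\sum_jS_{ij}(G^{(i)}_{jj}-G_{jj})$.
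By \eqref{eq:norm}, \eqref{eq:minor} and Ward's identity, for every outcome,
\begin{equation}\label{eq:sure}
 \sum_i|\Upsilon_i|\le\frac Cy,\qquad
 \norm{\Delta g}_2^2\le\frac CN\norm G_\HS^2=\frac{C\im m_N}y .
\end{equation}
It remains to control the $Z_i$.  Define
\[
 J(z)=\im m_N(z)+\frac2{Ny},\qquad
 Q(z)=y\Bigl|\sum_iZ_i(z)\Bigr|+\frac y{J(z)}\sum_i|Z_i(z)|^2 .
\]

\begin{lemma}[Maximal fluctuation bound]\label{lem:maximal}
We have $\sum_i\E|Z_i|^2\le Cy^{-2}$.  For $E\in\R$ and $0<\eta\le1$, the
variable $Q_*=1+\sup_{\eta\le y\le5}Q(E+\ii y)$ satisfies
$\E Q_*\le C\log(e/\eta)$.
\end{lemma}

\begin{proof}
Let $B$ be complex symmetric and independent of $\bh_i$.  Splitting the
quadratic form into its linear, diagonal and off-diagonal parts in $\bh_i$
gives
\begin{equation}\label{eq:quadratic}
 \E_i\bigl|(1-\E_i)\bb_i^\tp B\bb_i\bigr|^2
 \le CN^{-2}\norm B_\HS^2+CN^{-1}\norm{B\ba_i}_2^2 .
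\end{equation}
Put $p_i=N^{-1}+\norm{\ba_i}_2^2$, so that $\sum_ip_i\le C$.  The variable
$J_i=N^{-1}\im\Tr G^{(i)}+(Ny)^{-1}$ is independent of $\bh_i$, and
$J_i\le J$ by \eqref{eq:minor}.  By \eqref{eq:quadratic} and Ward's identity,
$\E_i|Z_i|^2\le Cp_iJ_i/y$.  Since $J_i\le2/y$, it follows that
\begin{equation}\label{eq:Z-square}
 \sum_i\E|Z_i|^2\le Cy^{-2},\qquad \sum_i\E\bigl[|Z_i|^2/J\bigr]\le C/y .
\end{equation}

For $i\ne j$ let $Z_i^{(j)}=(1-\E_i)\bb_i^\tp G^{(ij)}\bb_i$.  It does not
depend on $\bh_j$, and $\E_iZ_i^{(j)}=\E_iZ_i=0$.  Therefore
\[
 \E Z_i\overline{Z_j}
 =\E\bigl(Z_i-Z_i^{(j)}\bigr)\overline{\bigl(Z_j-Z_j^{(i)}\bigr)} .
\]
By \eqref{eq:quadratic} and \eqref{eq:minor},
$\E|Z_i-Z_i^{(j)}|^2\le Cp_i/(Ny^2)$.  Summing over $i\ne j$ and using
\eqref{eq:Z-square} gives $\E|\sum_iZ_i|^2\le Cy^{-2}$.  Hence $\E Q(z)\le C$
in the whole upper half-plane.

The $Z_i$ are analytic in $z$, so $|\sum_iZ_i|$ and $\sum_i|Z_i|^2$ are
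subharmonic.  By Harnack's inequality, $J(w)\le3J(z)$ when $|w-z|\le y/2$.
The mean value inequality on disks of radius $t/2$ therefore gives
\[
 \sup_{t\le y\le2t}Q(E+\ii y)\le\frac C{t^2}
 \int_{E-t/2}^{E+t/2}\int_{t/2}^{5t/2}Q(E'+\ii y')\,\dd y'\,\dd E' .
\]
The right side has bounded expectation, and $O(\log(e/\eta))$ intervals
$[t,2t]$ cover $[\eta,5]$.
\end{proof}

\subsection{Deterministic descent to the real axis}

If $h$ is the Stieltjes transform of a probability measure, then
$|h'|\le\im h/y\le|h|/y$.  Consequently
\begin{equation}\label{eq:monotone}
 y\longmapsto y\,|h(E+\ii y)|\quad\text{is nondecreasing}.
\end{equation}
This applies to $m_N$ and to each $G_{ii}$.

\begin{proof}[Proof of Theorem~\ref{thm:local}]
Fix $E$, $\eta$ and an outcome.  All functions are evaluated at $z=E+\ii y$
and regarded as functions of $y$.  Put
\[
 \ell=\log(e/\eta),\qquad \delta=m_N-m,\qquad w=z+m_N,\qquad
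 y_*=C_*Q_*\ell/N,
\]
where $C_*\ge1$ is chosen in Step~4.  By Lemma~\ref{lem:maximal} it suffices
to prove
\begin{equation}\label{eq:pathwise}
 N|\delta(\eta)|\le\frac{CQ_*\ell}{\eta\,d(\eta)} .
\end{equation}
In Steps 1--3 we suppose that $\max(\eta,y_*)\le y_1\le5$ and that
$|\delta|\le\frac12$ on $[y_1,5]$, and we take $y\in[y_1,5]$.  Then $J\le4$.
Also $\frac12\le|w|\le C$, because $|z+m|=|m|^{-1}>1$.  The constants in these
steps do not depend on $C_*$.

\paragraph{Step 1: exceptional rows.}
Let $\Psi(a)=\min(|a|,|a|^2)$.  Since
$\Psi(a+b+c)\le9(|a|^2+|b|^2+|c|)$, the bounds \eqref{eq:sure} and the
definition of $Q_*$ give
\begin{equation}\label{eq:Psi}
 \sum_i\Psi(\varepsilon_i)\le CQ_*/y .
\end{equation}
By \eqref{eq:Schur}, $|G_{ii}|>4$ forces $|\varepsilon_i|>\frac14$.  So at
most $CQ_*/y$ indices satisfy $|G_{ii}(y)|>4$.

If $|G_{ii}(y)|=4p$ with $p>1$, then $py\le\frac14$, and \eqref{eq:monotone}
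shows that $|G_{ii}(t)|>4$ for $y\le t<py$.  Hence
\begin{equation}\label{eq:excess}
 \sum_i\bigl(|G_{ii}(y)|-4\bigr)_+
 \le\frac4y\int_y^5\#\{i:|G_{ii}(t)|>4\}\,\dd t\le\frac{CQ_*\ell}y .
\end{equation}

\paragraph{Step 2: the scalar equation.}
Define $\varrho_i$ by
\begin{equation}\label{eq:expand}
 G_{ii}+w^{-1}=w^{-2}\varepsilon_i+\varrho_i .
\end{equation}
By \eqref{eq:Schur}, $\varrho_i=w^{-2}\varepsilon_i^2G_{ii}$.  If
$|\varepsilon_i|\le\frac14$, this gives $|\varrho_i|\le16|\varepsilon_i|^2$.
Otherwise we use $|\varrho_i|\le|G_{ii}|+2+4|\varepsilon_i|$.  In both cases
$|\varrho_i|\le C\Psi(\varepsilon_i)+(|G_{ii}|-4)_+$.  By \eqref{eq:Psi} and
\eqref{eq:excess}, $\sum_i|\varrho_i|\le CQ_*\ell/y$.

Next, $\sum_i\varepsilon_i=\sum_iZ_i+\sum_i\Upsilon_i+r^\tp g$.  Since
$\sum_ir_i=0$, we have $r^\tp g=\sum_ir_i(G_{ii}+w^{-1})$.  Hence
\eqref{eq:expand} gives
\[
 |r^\tp g|\le4\norm r_2\bigl(\norm Z_2+\norm{\Delta g}_2\bigr)
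 +\norm r_\infty\sum_i\bigl(4|\Upsilon_i|+|\varrho_i|\bigr)
 \le\frac{CQ_*\ell}y ,
\]
where we used $(Q_*/y)^{1/2}\le CQ_*/y$.  Thus
$|\sum_i\varepsilon_i|\le CQ_*\ell/y$.  Averaging \eqref{eq:expand} over $i$
and multiplying by $w$, we obtain
\begin{equation}\label{eq:scalar}
 |m_N^2+zm_N+1|\le P(y):=\frac{C_1Q_*\ell}{Ny}\qquad(y_1\le y\le5).
\end{equation}

\paragraph{Step 3: stability.}
The left side of \eqref{eq:scalar} equals $|\delta\widetilde\delta|$, where
$\widetilde\delta=m_N-m^{-1}$ and $|\delta-\widetilde\delta|=d$.  We claim
that
\begin{equation}\label{eq:stability}
 |\delta|\,(|\delta|+d)\le15P\qquad\text{on }[y_1,5].
\end{equation}
If $|\widetilde\delta|\ge d/2$ at $y$, then
$|\delta|+d\le5|\widetilde\delta|$, and the claim holds there.  Otherwise
$d/2<|\delta|<3d/2$ at $y$.  At height $5$ we have $|\delta|\le\frac25<d/2$.
So $|\delta(t)|=d(t)/2$ for some $t\in(y,5)$, and then
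$|\widetilde\delta(t)|\ge d(t)/2$.  Since $d$ increases and $P$ decreases with
the height,
\[
 d(y)^2/4\le d(t)^2/4\le P(t)\le P(y).
\]
As $|\delta|(|\delta|+d)\le\frac{15}4d^2$ at $y$, this proves
\eqref{eq:stability}.

\paragraph{Step 4: completion.}
Take $C_*=\max(1,135C_1)$.  Then $15P\le\frac19$ for $y\ge y_*$, so
\eqref{eq:stability} improves the hypothesis $|\delta|\le\frac12$ to
$|\delta|\le\frac13$.  The hypothesis holds at $y=5$.  If $y_*\le5$, it
therefore holds by continuity on all of $[\max(\eta,y_*),5]$, and so does
\eqref{eq:stability}.  When $y_*\le\eta$ this gives \eqref{eq:pathwise}.

When $y_*>\eta$, put $y_2=\min(y_*,5)$.  Then $|m_N(y_2)|\le\frac32$, and
\eqref{eq:monotone} gives
$|\delta(\eta)|\le\frac32y_2/\eta+1\le\frac52y_*/\eta$.  Since $d(\eta)\le C$,
this also gives \eqref{eq:pathwise}.
\end{proof}

\section{Resolvent CLT and Completion of the Main Theorem}\label{app:clt}

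In the first two subsections all spectral parameters lie in
$\{0<|\im z|<1\}$, and constants depend on them locally uniformly.

\subsection{Deterministic equivalent}

\begin{proposition}[Law against deterministic observables]\label{prop:iso}
We have $\E|\Xi|^2\le C$, and for every deterministic complex matrix $B$,
\begin{equation}\label{eq:iso}
 \E|\Tr B(G-\cM)|^2\le CN^{-1}\norm B_\HS^2 .
\end{equation}
\end{proposition}

\begin{proof}
We first bound the variance.  Fix $i<j$.  Let $h=H_{ij}$ and
$V=e_ie_j^\tp+e_je_i^\tp$, and let $\Pi$ be the projection onto the span of
$e_i$ and $e_j$.  Let $G^0$ be the resolvent of $M-hV$, and put $T=GBG$ and
$T^0=G^0BG^0$.  The resolvent identity gives
\[
 \Tr B(G-G^0)=-h\Tr T^0V+h^2\Tr T^0VGV,\qquad
 T^0=(I+hG^0V)\,T\,(I+hVG^0).
\]
Since $T^0$ is independent of $h$ and $V=\Pi V\Pi$, the first identity yields
\begin{equation}\label{eq:ES}
 \E|\Tr B(G-G^0)|^2\le\frac CN\E\bigl(|T^0_{ij}|^2+|T^0_{ji}|^2\bigr)
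 +\frac C{N^2}\E\norm{\Pi T^0\Pi}_\HS^2 .
\end{equation}
For a large constant $C_0$, the event $\{|h|\le C_0N^{-1/2}\}$ has probability
at least $\frac12$ and is independent of $T^0$.  We may restrict the
expectations on the right of \eqref{eq:ES} to this event at the cost of a
factor $2$.  On it, the second identity gives
$\norm{\Pi(T^0-T)\Pi}_\HS\le CN^{-1/2}\norm{\Pi T\Pi}_\HS$.  So \eqref{eq:ES}
holds with $T$ in place of $T^0$.  Summing over $i<j$ and using the
Efron--Stein inequality, we get
\begin{equation}\label{eq:variance}
 \Var(\Tr BG)\le CN^{-1}\E\norm T_\HS^2\le CN^{-1}\norm B_\HS^2 .
\end{equation}
The case $B=I$ and Theorem~\ref{thm:local} give $\E|\Xi|^2\le C$.

It remains to show that $\norm{\E G-\cM}_\HS\le CN^{-1/2}$.  By
\eqref{eq:Schur}, $G_{ii}-m=mG_{ii}(\Xi/N+\varepsilon_i)$.  By \eqref{eq:sure}
and Lemma~\ref{lem:maximal}, $\sum_i\E|\varepsilon_i|^2\le C$.  Hence
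\begin{equation}\label{eq:diag}
 \E\norm{g-m\one}_2^2\le C .
\end{equation}
The definition of $\cM$ gives
\begin{equation}\label{eq:G-M}
 G-\cM=-\cM\bigl(H+m(I+R)\bigr)G .
\end{equation}
By \eqref{eq:identities}, the $i$th row of $HG$ is
$\bh_i^\tp G^{(i)}-t_ie_i^\tp G$, where $t_i=\bh_i^\tp G^{(i)}\bb_i$.  The
first term has mean zero.  With $\cE_i=t_i-m(1+r_i)$ we obtain
\[
 \E G-\cM=\cM\,\E\bigl[\diag(\cE_i)\,G\bigr].
\]
By \eqref{eq:minor},
\[
 \cE_i=(1-\E_i)t_i+\bigl(S(g-m\one)\bigr)_i+O(N^{-1}).
\]
As in \eqref{eq:quadratic}, the first term has second moment $O(N^{-1})$.  So
does the second, by \eqref{eq:diag} and $S_{ij}\le C/N$.  Thus
$\E|\cE_i|^2\le C/N$.  Moreover
$S(g-m\one)=N^{-1}\Xi\,\one+\Delta(g-m\one)$, which gives
$\sum_i|\E\cE_i|^2\le C/N$.  For a deterministic unit vector $w$,
\eqref{eq:variance} now yields
\[
 |\E[\cE_i\,e_i^\tp Gw]|
 \le C|\E\cE_i|+\bigl(\E|\cE_i|^2\,\Var(e_i^\tp Gw)\bigr)^{1/2}
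 \le C|\E\cE_i|+C/N .
\]
This bounds the norm of the $i$th row of $\E[\diag(\cE_i)G]$.  Summing the
squares over $i$ completes the proof.
\end{proof}

\subsection{CLT for rational test functions}

Put $\Lambda(z)=\Xi(z)-\cB_\kappa(\varphi_z)-\cD_N(\varphi_z)$.

\begin{proposition}[Resolvent CLT]\label{prop:rational}
Let $\varphi=\sum_ac_a\varphi_{z_a}$ be a finite sum which is real on $\R$.
Then $\cL_N(\varphi)$ converges in distribution to a centered Gaussian
variable of variance $\cV_\kappa(\varphi,\varphi)$.
\end{proposition}

\begin{proof}
By the definitions,
\begin{equation}\label{eq:L-resolvent}
 \cL_N(\varphi_z)=\sigma_N^{-1}\Xi(z/\sigma_N)-\cB_\kappa(\varphi_z)
 -\cD_N(\varphi_z).
\end{equation}
Theorem~\ref{thm:local} and Cauchy's formula give $\E|\Xi'|\le C$.  Hence
$\E|\cL_N(\varphi_z)-\Lambda(z)|\to0$, and it suffices to treat the real
variable $L=\sum_ac_a\Lambda(z_a)$.  Put $\fe=e^{\ii tL}$.  We prove that,
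uniformly for bounded $t$,
\begin{equation}\label{eq:Stein}
 \E[\fe\,\Lambda(z)]=\ii t\,\cV_\kappa(\varphi_z,\varphi)\,\E\fe+o(1).
\end{equation}
This gives $\partial_t\E\fe=-t\cV_\kappa(\varphi,\varphi)\E\fe+o(1)$, and the
proposition follows by integration.  Below, $\approx$ means that the
difference tends to zero in $L^1$.

\paragraph{Step 1: expansion.}
Let $F=G\cM$.  Taking the trace in \eqref{eq:G-M} gives
\begin{equation}\label{eq:start}
 \Xi=\Tr(\cM-mI)-m\sum_{i,j}S_{ij}F_{ii}-\sum_{i\ne j}H_{ij}F_{ji}.
\end{equation}
Let $\partial$ be the derivative in the variable $H_{ij}=H_{ji}$, and let
$V=e_ie_j^\tp+e_je_i^\tp$.  Then
\[
 \partial G=-GVG,\qquad \partial F=-GVF,\qquad
 \partial L=2\varphi'(M)_{ij}=-2\sum_ac_a\bigl(G(z_a)^2\bigr)_{ij}.
\]
So $\phi=\fe F_{ji}$, as a function of $H_{ij}\in\R$, has derivatives of each
fixed order bounded by a constant.  We use the cumulant expansion
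\begin{equation}\label{eq:cumulant}
 \E[H_{ij}\phi]=\sum_{k=1}^3\frac{\cum_{k+1}(H_{ij})}{k!}\E\,\partial^k\phi
 +O\Bigl(\E\bigl[H_{ij}^4\min(1,|H_{ij}|)\bigr]+N^{-5/2}\Bigr).
\end{equation}
To check the error term, note that the expansion is exact for cubic
polynomials.  The remainder $\phi_0$ of the cubic Taylor expansion of $\phi$
at $0$ satisfies $|\phi_0^{(k)}(h)|\le C|h|^{3-k}\min(1,|h|)$ for $0\le k\le3$.
Inserting $\phi_0$ on both sides and using \eqref{eq:norm} gives
\eqref{eq:cumulant}.  By (A2) and (A3), the errors sum over $i\ne j$ to
$o(1)$.

Let $U$ be one of the matrices $G$, $F$, $G(z_a)$, $G(z_a)^2$, and let $c_U$
be $m$, $m^2$, $m(z_a)$, $m'(z_a)$, respectively.  Then $\norm U_\op\le C$,
and there is a deterministic matrix $U^\circ$ such that
\begin{equation}\label{eq:U}
 \norm{U^\circ-c_UI}_\HS\le C,\qquad
 \E|\Tr B(U-U^\circ)|^2\le CN^{-1}\norm B_\HS^2\quad\text{for all }B.
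\end{equation}
This follows from \eqref{eq:cM} and \eqref{eq:iso}.  For $F$ take
$U^\circ=\cM^2$, and for $G^2=\partial_zG$ use Cauchy's formula.  In
particular
\begin{equation}\label{eq:U-entries}
 \E\sum_i|U_{ii}-c_U|^2\le C,\qquad
 \E|U_{ij}|^2\le CN^{-1}+2|U^\circ_{ij}|^2 .
\end{equation}
The derivative $\partial^k\phi$ is $\fe$ times a fixed linear combination of
products of $k+1$ entries of such matrices.  In each product both $i$ and $j$
occur $k+1$ times as indices.  So the number of off-diagonal factors has the
parity of $k+1$.

\paragraph{Step 2: third cumulants.}
These are $O(N^{-3/2})$.  Since $\sum_{i,j}|U_{ij}|^2\le CN$, the products
with three off-diagonal factors contribute $O(N^{-1/2})$.  In a product with
one off-diagonal factor, replace the two diagonal factors by their constants.
By Cauchy--Schwarz and \eqref{eq:U-entries}, the error is $O(N^{-1/2})$ in
$L^1$.  What remains is a constant times $\fe\Tr BU$, where
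$B=(\cum_3(H_{ij}))$ has zero trace and $\norm B_\HS\le CN^{-1/2}$.  By
\eqref{eq:U} this is $O(N^{-1/2})$ in $L^1$.  So the terms with $k=2$ sum to
$o(1)$.

\paragraph{Step 3: fourth cumulants.}
These are $O(N^{-2})$, and
\[
 \sum_{i\ne j}\cum_4(H_{ij})=\sum_{i\ne j}\E H_{ij}^4-3\norm S_\HS^2
 \longrightarrow\kappa .
\]
Products with an off-diagonal factor have at least two, and they contribute
$O(N^{-1})$.  The purely diagonal part of $\partial^3\phi$ comes from
$\fe\,\partial^3F_{ji}$ and from $3\ii t\fe\,(\partial^2L)\,\partial F_{ji}$.
With $G_a=G(z_a)$, it equals
\[
 -6\fe\,G_{jj}^2G_{ii}F_{ii}
 -6\ii t\fe\,G_{jj}F_{ii}\sum_ac_a
 \bigl[(G_a^2)_{ii}(G_a)_{jj}+(G_a^2)_{jj}(G_a)_{ii}\bigr].
\]
By \eqref{eq:U-entries} we may replace each entry by its constant.  Since
$\sum_ac_am(z_a)m'(z_a)=\tau_2(\varphi)$, the terms with $k=3$ sum to
\begin{equation}\label{eq:k3}
 -\kappa\bigl(m^5+2\ii t\,m^3\tau_2(\varphi)\bigr)\E\fe+o(1).
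\end{equation}

\paragraph{Step 4: variances.}
The terms with $k=1$ sum to
\begin{equation}\label{eq:k1}
 \E\Bigl[\fe\sum_{i,j}S_{ij}\bigl(-G_{jj}F_{ii}-G_{ij}F_{ji}
 +2\ii t\,\varphi'(M)_{ij}F_{ji}\bigr)\Bigr].
\end{equation}
Let $U=\psi(M)$ with $\psi=\varphi_z$ or $\psi=\varphi'$.  It satisfies
\eqref{eq:U} and \eqref{eq:U-entries} with $c_U=\rho(\psi)$.  Since
$|\Delta_{ij}|\le C/N$, these bounds give
$\sum_{i\ne j}|\Delta_{ij}|\,\E|U_{ij}F_{ji}|\le C\norm\Delta_\HS+C/N\to0$.
Therefore
\begin{equation}\label{eq:offdiag}
 \sum_{i,j}S_{ij}U_{ij}F_{ji}\approx\frac1N\Tr UF-\frac1N\sum_iU_{ii}F_{ii}
 \approx m\rho(\psi\varphi_z)-m^2\rho(\psi).
\end{equation}
In the last step we used $\norm{F-mG}_\HS\le C$ and the weak convergence in
probability of the spectral distribution of $M$ to $\rho$, which follows from
Theorem~\ref{thm:local}.

The first term of \eqref{eq:k1} combines with the second term of
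\eqref{eq:start}.  With $\widetilde g=(F_{ii}-m^2)_i$,
\begin{align}
 \sum_{i,j}S_{ij}F_{ii}(G_{jj}-m)
 &=m^2\Xi+m^2\Tr RG+\frac\Xi N\,\widetilde g^{\,\tp}\one
 +\widetilde g^{\,\tp}\Delta(g-m\one)\notag\\
 &\approx m^2\Xi+m^2\Tr R\cM .\label{eq:diag-term}
\end{align}
Here we used $\Tr R=0$, Proposition~\ref{prop:iso}, \eqref{eq:U-entries} and
$\norm\Delta_\op\to0$.

\paragraph{Step 5: completion.}
Multiply \eqref{eq:start} by $\fe$, take expectations, and insert
\eqref{eq:k3}--\eqref{eq:diag-term}.  This gives
\begin{align*}
 (1-m^2)\E[\fe\,\Xi]=\Bigl\{&\Tr(\cM-mI)+m^2\Tr R\cM
 +m(m'-m^2)+\kappa m^5\\
 &-2\ii t\,m\bigl[\rho(\varphi'\varphi_z)-m\rho(\varphi')\bigr]
 +2\ii t\kappa\,m^3\tau_2(\varphi)\Bigr\}\E\fe+o(1).
\end{align*}
Divide by $1-m^2$.  By \eqref{eq:D-resolvent} and \eqref{eq:kernels}, the
first line in the braces becomes $\cD_N(\varphi_z)+\cB_\kappa(\varphi_z)$.
The last term becomes $2\ii t\kappa\,\tau_2(\varphi_z)\tau_2(\varphi)$.  For
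the remaining term use $\varphi_w'=-\partial_w\varphi_w$ and
\[
 \rho(\varphi_w\varphi_z)-m(z)m(w)=\frac{m(z)-m(w)}{z-w}-m(z)m(w)
 =\sum_{k\ge2}u(z)^ku(w)^k .
\]
Since $m/(1-m^2)=u'/u$, Lemma~\ref{lem:kernels} gives
\[
 -\frac{2m}{1-m^2}\bigl[\rho(\varphi_w'\varphi_z)-m\rho(\varphi_w')\bigr]
 =2\sum_{k\ge2}k\,\tau_k(\varphi_z)\tau_k(\varphi_w).
\]
Summing over $w=z_a$ with coefficients $c_a$ proves \eqref{eq:Stein}.
\end{proof}

\subsection{Rough test functions}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By linearity and the Cram\'er--Wold device, it suffices to treat one function
$\varphi\in\cT$.  Suppose first that it has compact support.
Lemmas~\ref{lem:kernels}--\ref{lem:representation} and Fubini's theorem give
\[
 \cL_N(\varphi)=\re\int\omega(z)\cL_N(\varphi_z)\,\dd^2z .
\]
By \eqref{eq:L-resolvent}, Theorem~\ref{thm:local} and
Lemmas~\ref{lem:kernels} and~\ref{lem:roots}, for bounded $\re z$ and
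$0<y=\im z\le\frac34$,
\[
 \E|\cL_N(\varphi_z)|\le\frac{C\log^2(e/y)}y
 \bigl(1+|z^2-4\sigma_N^2|^{-1/2}\bigr).
\]
Fix $\epsilon>0$.  By \eqref{eq:omega} there is $y_0>0$, independent of $N$,
such that the region $y<y_0$ contributes at most $\epsilon$ to
$\cL_N(\varphi)$ in $L^1$, and at most $\epsilon$ to \eqref{eq:HS} in
$\norm\cdot_*$.  On the remaining compact region, $z\mapsto\cL_N(\varphi_z)$
is Lipschitz into $L^1$ uniformly in $N$, and $z\mapsto\varphi_z$ is Lipschitz
for $\norm\cdot_*$.  Both statements follow from Cauchy's formula.  Partition
this region into small cells, and on each cell replace $\varphi_z$ by its
value at one point.  We obtain a function $\psi$ of the form in
Proposition~\ref{prop:rational} such that
\[
 \limsup_{N\to\infty}\E|\cL_N(\varphi)-\cL_N(\psi)|\le2\epsilon,\qquad
 \norm{\varphi-\psi}_*\le2\epsilon .
\]
Apply that proposition to $\psi$ and let $\epsilon\downarrow0$.  Since
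$\cV_\kappa$ is continuous for $\norm\cdot_*$, we get
$\E e^{\ii t\cL_N(\varphi)}\to e^{-t^2\cV_\kappa(\varphi,\varphi)/2}$.

To remove the support condition, use Lemma~\ref{lem:roots} to choose $L_0>3$
with $|\theta_a+\theta_a^{-1}|<L_0$ whenever $|\theta_a|>1$.  Let
$\chi_0\in C_c^\infty(\R)$ take values in $[0,1]$ and equal $1$ on
$[-L_0,L_0]$.  Then $\cL_N(\chi_0)=\Tr\chi_0(M_N)-N$, and this tends to zero
in probability by the case just proved.  So with probability $1-o(1)$ all
eigenvalues lie in the support of $\chi_0$.  Multiply $\varphi$ by a smooth
cutoff equal to $1$ on that support.  This does not change the centering or
the variance, and it changes the trace with probability $o(1)$.
\end{proof}

\section{Profile Criteria, Explicit Centerings and Obstructions}
\label{app:profile}

\subsection{Admissibility of the transformed model}

\begin{proof}[Proof of Lemma~\ref{lem:admissible}]
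We have $|m_f(s_{ij})|+|v(s_{ij})-1|\le C|s_{ij}|$ for all $i\ne j$.  For
shifts in a fixed small neighborhood of zero this follows from W2 and W3, and
for the others from \eqref{eq:large-shifts}.  Since
$\sum_{i,j}s_{ij}^2=N\norm\Theta_\HS^2$, condition (A1) follows.

The uniform bound in (A2) is part of \eqref{eq:large-shifts}.  For fixed
$\delta>0$, only $O(N)$ pairs have $|s_{ij}|>\delta$.  They contribute
$O(N^{-1})$ to the averages in (A2) and (A3).  Apply W4 to the other pairs,
let $N\to\infty$, and then let $\delta\downarrow0$.  This gives the limit in
(A2).  In the same way W5 gives (A3).

If all shifts tend to zero, \eqref{eq:large-shifts} follows from W2 and W4.
If $f$ is Lipschitz plus bounded, it follows from
$|f(\zeta+s)-f(s)|\le C(1+|\zeta|)$ and $|f(s)|\le C(1+|s|)$.
\end{proof}

\subsection{Expansion of the centering}

\begin{lemma}[Dilation and small row defects]\label{lem:expansion}
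Assume Condition~\ref{cond:array}, and let $\varphi\in\cT$.  Then
\begin{equation}\label{eq:dilation}
 N\int\varphi(\sigma_Nt)\rho(t)\,\dd t=N\rho(\varphi)
 +N(\sigma_N^2-1)\tau_2(\varphi)
 +\tfrac12N(\sigma_N^2-1)^2\tau_3(\varphi')+o(1).
\end{equation}
If also $\norm R_\op\to0$ and $\norm{A-B}_\HS\to0$ for real symmetric matrices
$B=B_N$, then
\begin{equation}\label{eq:small-R}
 \cD_N(\varphi)=\Tr\Phi_\varphi(B)+2\tau_4(\varphi)\Tr R^2+o(1).
\end{equation}
\end{lemma}

\begin{proof}
Put $I(v)=\int\varphi(\sqrt v\,t)\rho(t)\,\dd t$.  For $v$ near $1$,
\[
 I'(v)=\frac1{4\pi v^2}\int t\varphi'(t)\sqrt{(4v-t^2)_+}\,\dd t,\qquad
 I''(v)=\frac1{2\pi v^3}\int_{t^2<4v}
 \frac{(t^3-3vt)\varphi'(t)}{\sqrt{4v-t^2}}\,\dd t .
\]
The last integral is finite and continuous in $v$.  Indeed, its kernel depends
continuously on $v$ in $L^q$ for every $q<2$, and in $L^\infty$ away from
$\pm2$, while $\varphi'\in L^p(\mathcal N)$ with $p>2$.  So $I$ is $C^2$ near
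$1$.  Integration by parts gives $I'(1)=\tau_2(\varphi)$, and the substitution
$t=2\cos\vartheta$ gives $I''(1)=\tau_3(\varphi')$.  Taylor's formula and
$\sigma_N^2-1=O(N^{-1/2})$ prove \eqref{eq:dilation}.

For \eqref{eq:small-R}, put
$h_N(\varphi)=\cD_N(\varphi)-\Tr\Phi_\varphi(B)-2\tau_4(\varphi)\Tr R^2$.  It
depends only on the restriction of $\varphi$ to a fixed interval, so we may
assume that $\varphi$ has compact support.  Lemma~\ref{lem:roots} and the
bound $|\Phi_\varphi(\theta)|\le C|\theta|^2\norm\varphi_*$ give
$|h_N(\varphi)|\le C\norm\varphi_*$.  Thus $h_N(\varphi_z)$ is analytic in the
upper half-plane and bounded by $C/\im z$.

For $|z|$ larger than a constant, \eqref{eq:D-resolvent}, \eqref{eq:kernels}
and $\Tr A=\Tr R=0$ show that $h_N(\varphi_z)$ is the $z$-derivative of
\[
 \sum_{n\ge2}\frac1n\bigl[\Tr(uA+u^2R)^n-\Tr(uB)^n\bigr]-\frac{u^4}2\Tr R^2 .
\]
Since $\Tr AR=0$, the term $n=2$ cancels the last term up to $o(1)$.  For
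$n\ge3$, telescope the difference and bound two of the other factors in
Hilbert--Schmidt norm.  This bounds the bracket by
$(C|u|)^n(\norm{A-B}_\op+\norm R_\op)$.  Hence $h_N(\varphi_z)\to0$ for large
$|z|$, and then in the whole upper half-plane by Vitali's theorem.  Dominated
convergence in \eqref{eq:HS} gives $h_N(\varphi)\to0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:explicit}]
The array is admissible by Lemma~\ref{lem:admissible}.  Put
\[
 \mathbf u=N^{-1/2}\one,\qquad c_i=\sum_j\Theta_{ij}^2,\qquad
 q_i=\frac1N\sum_{j\ne i}v_{ij}-1 .
\]
Then $\sum_ic_i=\norm\Theta_\HS^2$ and $\max_ic_i\le\max_{i,j}s_{ij}^2\to0$.
By W3, uniformly in $i$,
\[
 q_i=b_1(\Theta\mathbf u)_i+(\beta_2+o(1))c_i-\frac{1+o(1)}N .
\]
In particular $\norm q_\infty\to0$ and
$\norm{q-b_1\Theta\mathbf u}_2\to0$.  By \eqref{eq:parameters},
$N(\sigma_N^2-1)=\sum_iq_i$ and
$r=\sigma_N^{-2}(I-\mathbf u\mathbf u^\tp)q$.  Using also W2 and
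$\sum_i\Theta_{ii}^2\le\max_is_{ii}^2\to0$, we obtain
\begin{equation}\label{eq:small-data}
 \begin{gathered}
 N(\sigma_N^2-1)=\sqrt N\,b_1\mu_1+\beta_2\norm\Theta_\HS^2-1+o(1),\qquad
 \norm{A-a_1\Theta}_\HS\to0,\\
 \Tr R^2=b_1^2(\mu_2-\mu_1^2)+o(1),\qquad \norm R_\op\to0 .
 \end{gathered}
\end{equation}
By Lemma~\ref{lem:expansion}, for any admissible array satisfying
\eqref{eq:small-data}, the centering in \eqref{eq:L} is $C_N(\varphi)+o(1)$.
Theorem~\ref{thm:main} completes the proof.
\end{proof}

\subsection{Gaussian noise with four moments}

\begin{proof}[Proof of Corollary~\ref{cor:gaussian}]
The law of $\xi+s$ has density $L_s(t)=e^{st-s^2/2}$ with respect to $\gamma$.
In $L^2(\gamma)$ we have $L_s=1+st+\frac12s^2(t^2-1)+O(|s|^3)$.  As in
\cite{CL}, pairing this with $f$ and with $f^2$, both of which lie in
$L^2(\gamma)$, gives W2 and W3 with the stated coefficients.

Let $\Omega_s=\{|s(\xi+s)|>1\}$.  For $0<|s|\le1$, H\"older's inequality gives
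\begin{equation}\label{eq:rare}
 \E\bigl[(1+f(\xi+s)^2)\one_{\Omega_s}\bigr]
 \le\norm{1+f^2}_{L^2(\gamma)}\norm{L_s}_{L^4(\gamma)}\,
 \PP(|\xi|>1/|s|)^{1/4}\le Cs^4 .
\end{equation}
Let $X_s'$ have the law of $f(\xi+s)$ conditioned on $\Omega_s^c$.  By
\eqref{eq:rare}, conditioning changes the first two moments by $O(s^4)$.  The
conditional density of $\xi+s$ with respect to $\gamma$ is
$L_s(t)\one_{\{|st|\le1\}}/\PP(\Omega_s^c)$.  It is at most $2e$ for small
$s$, and it tends to $1$ pointwise.  By dominated convergence, the family
$X_s'$ satisfies W1--W5 in place of $f(\zeta+s)$, with the same coefficients.
The proofs of Lemma~\ref{lem:admissible} and Theorem~\ref{thm:explicit} use
only these properties of the family of laws.  So an independent array with
entries distributed as $X'_{s_{ij}}$ is admissible and satisfies
\eqref{eq:small-data}.

Let $\mathcal I$ be the random set of pairs $i\ne j$ for which
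$|s_{ij}(\zeta_{ij}+s_{ij})|>1$, and write $X_{ij}=f(\zeta_{ij}+s_{ij})$.  We
have $\sum_{i,j}s_{ij}^4\le N\norm\Theta_\HS^2\max_{i,j}s_{ij}^2=o(N)$.  By
\eqref{eq:rare} and Markov's inequality, there are deterministic
$\epsilon_N\to0$ such that, with probability $1-o(1)$,
\begin{equation}\label{eq:configuration}
 \sum_{(i,j)\in\mathcal I}(1+X_{ij}^2)\le\epsilon_NN .
\end{equation}
Condition on $\mathcal I$ and on the entries indexed by it.  The entries
remain independent.  Those in $\mathcal I$ are now constants, and the others
are distributed as $X'_{s_{ij}}$.

Take any sequence of configurations satisfying \eqref{eq:configuration}, and
compare the conditional array with the array $X'_{s_{ij}}$.  The sum in (A1)
increases by at most $\epsilon_NN$, and (A2) and (A3) persist.  The mean
matrix changes by $O(\epsilon_N^{1/2})$ in Hilbert--Schmidt norm.  The vector
$q$ of the preceding proof changes by $O(\epsilon_N)$ in $\ell^1$.  Hence the
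conditional array is admissible and satisfies \eqref{eq:small-data}.  So the
conditional characteristic function of $\Tr\varphi(M_N^f)-C_N(\varphi)$
converges to the required limit.  Since the sequence of configurations was
arbitrary, the convergence is uniform over \eqref{eq:configuration}.  Taking
expectations and using the Cram\'er--Wold device proves the corollary.
\end{proof}

\subsection{Obstructions}

\begin{proof}[Proof of Proposition~\ref{prop:sharp}]
We use the following form of the uniform boundedness principle.  Let $T_N$ be
random continuous linear functionals on a Banach space, and suppose that
$(T_N\varphi)_N$ is tight for every $\varphi$.  The sets
$\{\varphi:\sup_N\PP(|T_N\varphi|>n)\le\frac18\}$ are closed by Fatou's lemma,
and they cover the space.  By Baire's theorem one of them contains a ball.
Taking differences, we find $C$ such that
\begin{equation}\label{eq:Baire}
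 \sup_N\PP\bigl(|T_N\varphi|>C\norm\varphi\bigr)\le\tfrac14
 \qquad\text{for all }\varphi .
\end{equation}

(i) Take the space of $W^{1,1}$ functions supported in $[-\frac32,\frac32]$,
and let $T_N\varphi=\Tr\varphi(M_N)-\Tr\varphi(M_N')$, where $M_N'$ is an
independent copy of $M_N$.  If (i) were false, \eqref{eq:Baire} would hold.
Theorem~\ref{thm:main} would then give
$\cV_\kappa(\varphi,\varphi)\le C\norm\varphi_{W^{1,1}}^2$ for smooth
$\varphi$ in this space.  The mollifications of $\one_{[-1,1]}$ are bounded in
$W^{1,1}$, and their coefficients $\tau_k$ converge to
$(\sin\frac{2k\pi}3-\sin\frac{k\pi}3)/(\pi k)$.  By Fatou's lemma their
variances tend to infinity, a contradiction.

(ii) Take the space $H^1(\R)$, and let $T_N\varphi$ be the variable in (ii).
If (ii) were false, \eqref{eq:Baire} would hold.  For
$\varphi\in C_c^\infty(\R)$, Theorem~\ref{thm:explicit} would then bound the
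sum of the order-one terms in \eqref{eq:explicit} by
$C\norm\varphi_{H^1}+o(1)$.  All of these terms except
$\frac12b_1^2\mu_1^2\tau_3(\varphi')$ are $O(\norm\varphi_*)$.  Parseval's
identity gives $\sum_kk^2\tau_k(\varphi)^2\le C\norm{\varphi'}_{L^2}^2$, so
$\norm\varphi_*\le C\norm\varphi_{H^1}$.  It would follow that
\[
 \Bigl|\int_{-2}^2\frac{(t^3-3t)\varphi'(t)}{\sqrt{4-t^2}}\,\dd t\Bigr|
 \le C\norm\varphi_{H^1}\qquad(\varphi\in C_c^\infty(\R)).
\]
This is false, because $(t^3-3t)/\sqrt{4-t^2}$ is not in $L^2(-2,2)$.

(iii) Here $\Tr(M_N^f)^2=\frac2N\sum_{i<j}f(\zeta_{ij})^2$.  Let $D$ be the
difference of two independent copies of $f(\zeta)^2$, and let $\phi\ge0$ be
its characteristic function.  Tightness under some centering would give $t>0$
such that $\phi(2t/N)^{N(N-1)/2}\ge\frac12$ for all $N$.  Then
$N^2\E[1-\cos(2tD/N)]$ is bounded, and Fatou's lemma gives $\E D^2<\infty$.
This forces $f\in L^4(\nu)$.
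\end{proof}

\end{document}
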